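\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}

\title{The tennis ball problem with several bins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve de Mier's tennis ball problem asymptotically, for any number of bins and all parameters. The number of configurations after $n$ turns is $(C+o(1))\mu^n n^{-\alpha}$, where $\mu$ is explicit and $\alpha$ is determined by the first Dirichlet eigenvalue of an explicit spherical simplex. For three bins we give $\alpha$ in closed form.

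For two bins the generating function is algebraic, by a theorem of de Mier and Noy. We show that for three bins it is not even D-finite, unless the parameters lie on one of three conics. For five or more bins, the generating function of initial segments of configurations is never D-finite.
\end{abstract}

\maketitle

\section{Introduction}

The tennis ball problem goes back to a puzzle of Tymoczko and Henle~\cite{TH95}. A player receives numbered balls two at a time, and after each delivery she throws one of the balls she holds onto the lawn. How many different sets of balls can lie on the lawn after $n$ turns? Grimaldi and Moser~\cite{GM97} found a Catalan number. Further questions and variants were treated by Mallows and Shapiro~\cite{MS99} and by Merlini, Sprugnoli and Verri~\cite{MSV02}. The possible sets are the bases of a lattice path matroid~\cite{BMN03}. De Mier and Noy~\cite{MN05} solved the case in which arbitrary fixed numbers of balls arrive and are thrown at each turn. They obtained an explicit algebraic generating function.

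In 2007 de Mier~\cite{dM07} extended the game from two locations to $k$. Fix positive integers $\ell=(\ell_1,\dots,\ell_k)$, and put $r_j=\ell_1+\dots+\ell_j$ and $L=r_k$. There are $k$ bins $\Gamma_1,\dots,\Gamma_k$, initially empty. At turn $t$ the balls $(t-1)L+1,\dots,tL$ are put into $\Gamma_1$. Then, for $j=1,\dots,k-1$ in this order, the player moves $L-r_j$ balls of her choice from $\Gamma_j$ to $\Gamma_{j+1}$. A distribution of the balls that can occur after $n$ turns is an \emph{$n$-configuration}. De Mier proved that the $n$-configurations are the flags of bases of a flag matroid. The \emph{$\ell$-tennis ball problem} is the following.
\begin{quote}
What is the number $a_n=a_n(\ell)$ of $n$-configurations?
\end{quote}
To our knowledge this has remained open for every $k\geq3$, even asymptotically.

Our first result (Theorem~\ref{thm:asymptotics}) gives the asymptotic answer for all $k$ and $\ell$. For three bins it reads
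\[
a_n\sim C\left(\frac{L^L}{\ell_1^{\ell_1}\ell_2^{\ell_2}\ell_3^{\ell_3}}\right)^{n} n^{-1-\pi/\theta},
\qquad
\cos\theta=-\sqrt{\frac{\ell_1\ell_3}{(\ell_1+\ell_2)(\ell_2+\ell_3)}}.
\]
For general $k$ the exponent of $n$ is $-\frac{k-1}{2}-p$, where $p$ comes from an eigenvalue problem on the sphere. Theorem~\ref{thm:size} determines $p$ up to absolute constant factors. For instance, $p$ has order $\log k$ when all $\ell_j$ are equal.

We then ask whether an exact solution like that of de Mier and Noy can exist. For three bins and almost all parameters it cannot, since $(a_n)$ satisfies no linear recurrence with polynomial coefficients (Theorem~\ref{thm:three}). For every $k\geq3$ and every $\ell$, no unambiguous context-free grammar has $(a_n)$ as its counting sequence (Corollary~\ref{cor:grammar}). Finally, Theorem~\ref{thm:complete} treats the generating function of initial segments of configurations, which is the series that the kernel method computes when $k=2$. It is not D-finite for any $k\geq5$, nor for $k=4$ outside one curve of parameters.

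The analytic input is the local limit theorem of Denisov and Wachtel~\cite{DW15,DW19} for random walks in cones. Deducing non-D-finiteness from an irrational exponent is the method of Bostan, Raschel and Salvy~\cite{BRS14}; see~\cite{BBM21} for walks with large steps and~\cite{BPRT20} for dimension three. These tools apply because the configurations form an interval in the Gale order on flags.

Two things are not settled here. The constant $C$ is not explicit. Also, we do not decide whether $\sum a_nz^n$ itself is D-finite when $k\geq4$, or for the exceptional triples, which include $(1,1,1)$. We return to this in Section~\ref{sec:further}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $\N=\{0,1,2,\dots\}$. The notation $b_n\asymp c_n$ means that $b_n/c_n$ lies between two positive constants for all large $n$. Given $\ell$, we set $r_0=0$ and
\[
d=k-1,\qquad \mu=\frac{L^L}{\ell_1^{\ell_1}\cdots\ell_k^{\ell_k}},\qquad
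s_j=\frac{r_j}{L},\qquad o_j=\frac{r_j}{L-r_j}\quad (j\in[d]).
\]
Note that $0<o_1<\dots<o_d$.

\subsection{Words, flags and the Gale order}

Let $u=u_1\cdots u_N$ be a word over $[k]$. Its \emph{content} is the vector that records how often each letter occurs. Put
\[
B_j(u)=\{i\in[N]: u_i\leq j\},\qquad h_u(i,j)=|B_j(u)\cap[i]|.
\]
Thus $u$ encodes a flag of sets $B_1(u)\subseteq\dots\subseteq B_k(u)=[N]$. We identify a configuration with the word in which $u_i$ is the index of the bin that holds ball $i$.

For words $u,w$ of the same content, write $w\leq_G u$ if $h_u(i,j)\leq h_w(i,j)$ for all $i,j$. This says that $B_j(w)$ is below $B_j(u)$ in the Gale order for every $j$. The flags of bases of a full flag of lattice path matroids form an interval of this order, and hence of the Bruhat order, as shown by Benedetti and Knauer~\cite{BK24}. We use the same description for partial flags.

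\subsection{Random walks in cones}\label{subsec:cones}

Let $R$ be a positive definite $d\times d$ matrix with unit diagonal. Choose unit vectors $v_1,\dots,v_d\in\R^d$ with Gram matrix $R$, and let
\[
K(R)=\{x\in\R^d:\langle v_j,x\rangle>0\text{ for all }j\}.
\]
For $d\geq2$, let $\lambda(R)$ be the first Dirichlet eigenvalue of the spherical simplex $K(R)\cap S^{d-1}$, and let $p(R)$ be the positive root of $p(p+d-2)=\lambda(R)$. For $d=1$ put $p(R)=1$. Then $p(R)$ is the degree of the positive homogeneous harmonic function $U$ on $K(R)$ that vanishes on the boundary. If $d=2$, then $K(R)$ is a wedge of angle $\theta=\arccos(-R_{12})$ and $p(R)=\pi/\theta$.

\begin{theorem}[{\cite[Theorem 6]{DW15}, \cite{DW19}}]\label{thm:DW}
Let $Y$ be a random walk on $\Z^d$ with $Y(0)=0$, whose steps are independent, identically distributed, bounded and of mean zero, with correlation matrix $R$. Suppose that the steps $0,\pm e_1,\dots,\pm e_d$ have positive probability. Then for some $C>0$,
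\[
\PP\bigl(Y(t)\in\N^d\text{ for all }t\leq n,\ Y(n)=0\bigr)\sim C\,n^{-d/2-p(R)}.
\]
\end{theorem}

This is the cited result for the open orthant, with starting and ending point $(1,\dots,1)$, after the linear change of coordinates that normalizes the covariance. The assumption on unit steps gives strong aperiodicity. It also lets the walk and its reversal reach every point of the orthant, which gives $C>0$. The paper~\cite{DW19} extends the results of~\cite{DW15} to all convex cones.

We need two other descriptions of $p(R)$. First, if $B$ is a standard Brownian motion and $x\in K(R)$, then by~\cite{DeB87,BS97}
\begin{equation}\label{eq:exit}
\PP\bigl(x+B(t)\in K(R)\text{ for all }t\leq T\bigr)\asymp T^{-p(R)/2}\qquad(T\to\infty).
\end{equation}
Second, let $\gamma$ be the standard Gaussian measure on $\R^d$. By homogeneity, $-\Delta U+x\cdot\nabla U=p(R)U$. Since $U$ is positive, it is the Dirichlet ground state of this operator on $K(R)$. Hence
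\begin{equation}\label{eq:rayleigh}
p(R)=\min\left\{\frac{\int|\nabla f|^2\,d\gamma}{\int f^2\,d\gamma}\ :\ 0\neq f\in H^1_0(K(R),\gamma)\right\}.
\end{equation}
The minimum can only decrease when the cone is enlarged. Comparing with a half-space gives $p(R)\geq1$.

\subsection{Generating functions}

A power series is \emph{D-finite} if its partial derivatives span a finite-dimensional space over the field of rational functions. Algebraic series are D-finite. In one variable, D-finiteness is equivalent to a linear recurrence with polynomial coefficients. We use the following known facts.

\begin{itemize}
\item[(F1)] Let $F$ be a D-finite series in one variable with integer coefficients and positive radius of convergence. Then its minimal differential equation has only regular singularities, and all their exponents are rational. This is the theorem of Andr\'e, Chudnovsky and Katz; see~\cite{And00,BRS14}.
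\item[(F2)] If $F(x_1,\dots,x_k)$ is D-finite and $m\in\Z_{>0}^k$, then $\sum_n([x^{nm}]F)z^n$ is D-finite. This follows from closure under Hadamard products and algebraic substitutions~\cite{Lip89}.
\item[(F3)] If $b_n$ counts the words of length $n$ in an unambiguous context-free language and $b_n\sim C\nu^nn^{-\beta}$ with $C,\nu>0$, then $\beta\leq3/2$. This is part of the classification of exponents by Banderier and Drmota~\cite{BD15}.
\end{itemize}

\section{Configurations and Gale intervals}\label{sec:intervals}

\begin{definition}
A word $u$ of length $nL$ is \emph{admissible} if $h_u(tL,j)\leq tr_j$ for all $t\leq n$ and $j\in[d]$.
\end{definition}

The next statement is essentially de Mier's description of configurations~\cite{dM07}. We include a short greedy proof.

\begin{proposition}\label{prop:config}
The $n$-configurations are exactly the admissible words of content $n\ell$.
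\end{proposition}
\begin{proof}
After turn $t$ the bins $\Gamma_1,\dots,\Gamma_j$ hold $tr_j$ balls, and no ball ever moves to a lower bin. So every $n$-configuration is admissible and has content $n\ell$.

For the converse we use induction on $n$, the case $n=0$ being trivial. Let $u$ be admissible of content $n\ell$. Put $N=(n-1)L$ and $B_j=B_j(u)\cap[N]$, so that $|B_j|\leq(n-1)r_j$. Let $B'_k=[N]$. For $j=k-1,\dots,1$, obtain $B'_j$ from $B_j$ by adding the largest elements of $B'_{j+1}\setminus B_j$ until the size is $(n-1)r_j$. This is possible because $B_j\subseteq B'_{j+1}$ and $|B'_{j+1}|=(n-1)r_{j+1}$.

We show by downward induction on $j$ that $|B'_j\cap[tL]|\leq tr_j$ for all $t\leq n-1$. This is clear for $j=k$. For $j<k$, it is inherited from $B_j$ if no added element lies in $[tL]$. Otherwise $B'_j$ contains all elements of $B'_{j+1}$ larger than $tL$, and there are at least $(n-1-t)r_{j+1}$ of those. Hence
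\[
|B'_j\cap[tL]|\leq(n-1)r_j-(n-1-t)r_{j+1}\leq tr_j.
\]

So the word $u'$ with $B_j(u')=B'_j$ is admissible of content $(n-1)\ell$, and by induction it is a configuration. It satisfies $u'_i\leq u_i$ for $i\leq N$. Put $u'_i=1$ for $N<i\leq nL$. In turn $n$, move from $\Gamma_j$ to $\Gamma_{j+1}$ the balls $i$ with $u'_i\leq j<u_i$. These balls are in $\Gamma_j$ at that moment, and their number is $(n-1)r_j+L-nr_j=L-r_j$. The result is $u$.
\end{proof}

\begin{example}
Let $\ell=(1,1,1)$ and $n=2$. The first three letters of a configuration have content $(1,1,1)$, $(1,0,2)$, $(0,2,1)$ or $(0,1,2)$. Therefore $a_2=36+9+9+9=63$. The sequence begins $1,6,63,856$.
\end{example}

\begin{remark}\label{rem:segments}
The admissible words of length $nL$ are exactly the initial segments of that length of configurations. Indeed, given an admissible $u$, take $N$ large and append letters in weakly decreasing order until the content is $N\ell$. For $t>n$, the resulting word $u'$ satisfies
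$h_{u'}(tL,j)=\max\{h_u(nL,j),\,Nr_j-(N-t)L\}\leq tr_j$.
\end{remark}

For a word $w$ of content $\ell$, consider the Gale interval above its $n$th power,
\[
I_n(w)=\{u\text{ of content }n\ell : w^n\leq_G u\}.
\]
If $w$ is weakly increasing, then $h_{w^n}(i,j)=\min\{tr_j+i-tL,(t+1)r_j\}$ for $tL\leq i\leq(t+1)L$. In this case $I_n(w)$ is the set of $n$-configurations, by Proposition~\ref{prop:config}. Other choices of $w$ give other periodic boundaries. The following lemma allows us to move a boundary by a bounded amount. We will use it twice.

\begin{lemma}\label{lem:padding}
Let $g\geq1$ and $M\geq0$ be integers, and put $c=L(L+M)$. Let $m\in\Z_{>0}^k$ have sum $gL$ and satisfy $m_1+\dots+m_j\leq gr_j$ for all $j$. Let $v$ be a word of content $nm$ with $h_v(i,j)\leq s_ji+M$ for all $i$ and all $j\in[d]$. Then the word
\[
u=k^{cm_k}\,v\,(k-1)^{cm_{k-1}}\cdots1^{cm_1}
\]
has content $(n+c)m$. If $T$ denotes its length, then for all $i$ and all $j\in[d]$,
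\[
h_u(i,j)\leq\max\{0,\ s_ji-L,\ s_jT-(T-i)\}.
\]
\end{lemma}
\begin{proof}
In the initial run of letters $k$ we have $h_u(i,j)=0$. From there up to the last position $i_0$ of $v$, we have
\[
h_u(i,j)\leq s_j(i-cm_k)+M\leq s_ji-L,
\]
because $s_j\geq1/L$. After position $i_0$ the letters decrease, so
\[
h_u(i,j)=\max\{h_u(i_0,j),\ h_u(T,j)-(T-i)\}.
\]
The first term is at most $s_ji-L$. In the second, $h_u(T,j)\leq(n+c)gr_j=s_jT$.
\end{proof}

\begin{proposition}\label{prop:periodic}
For every word $w$ of content $\ell$ and all $n\geq2L^2$ we have
\[
a_{n-2L^2}\leq|I_n(w)|\leq a_n.
\]
\end{proposition}
\begin{proof}
The upper bound holds because $h_{w^n}(tL,j)=tr_j$. For the lower bound, note that a configuration $v$ satisfies $h_v(i,j)\leq\lceil i/L\rceil r_j\leq s_ji+L$. Apply Lemma~\ref{lem:padding} to the $(n-2L^2)$-configurations, with $g=1$, $m=\ell$ and $M=L$. Each of the three terms in the maximum is at most $h_{w^n}(i,j)$. So the padded words lie in $I_n(w)$, and they are distinct.
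\end{proof}

\section{Asymptotic enumeration}\label{sec:asymptotics}

\begin{definition}
Let $R_\ell$ be the $d\times d$ matrix with entries $(R_\ell)_{ij}=(R_\ell)_{ji}=\sqrt{o_i/o_j}$ for $i\leq j$. Put $p(\ell)=p(R_\ell)$ and
\[
\alpha(\ell)=\frac{k-1}{2}+p(\ell).
\]
\end{definition}

The proof below shows that $R_\ell$ is positive definite. We have $\alpha(\ell)=3/2$ for $k=2$, and $\alpha(\ell)=1+\sqrt{\lambda(R_\ell)+(k-3)^2/4}$ for $k\geq3$.

\begin{theorem}\label{thm:asymptotics}
For every $k\geq2$ and every $\ell\in\Z_{>0}^k$ there is $C>0$ such that
\[
a_n(\ell)\sim C\,\mu^n\,n^{-\alpha(\ell)}.
\]
Moreover, $|I_n(w)|\asymp\mu^nn^{-\alpha(\ell)}$ for every word $w$ of content $\ell$.
\end{theorem}
\begin{proof}
Let $u$ be a random word with independent letters, each equal to $j$ with probability $\ell_j/L$. Every word of content $n\ell$ occurs as its prefix with probability $\mu^{-n}$. Define $Y(t)\in\Z^d$ by $Y_j(t)=tr_j-h_u(tL,j)$. By Proposition~\ref{prop:config},
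\[
a_n=\mu^n\,\PP\bigl(Y(t)\in\N^d\text{ for all }t\leq n,\ Y(n)=0\bigr).
\]

The steps of $Y$ come from disjoint blocks of $L$ letters, so they are independent, identically distributed and bounded. The $j$th coordinate of a step is $r_j$ minus the number of letters at most $j$ in the block, and has mean zero. For $i\leq j$, coordinates $i$ and $j$ have covariance $Ls_i(1-s_j)$. Their correlation is therefore
\[
\sqrt{\frac{s_i(1-s_j)}{(1-s_i)s_j}}=\sqrt{\frac{o_i}{o_j}}.
\]

A block of content $\ell$ gives the step $0$. Changing one of its letters from $j$ to $j+1$ gives the step $e_j$, and changing one from $j+1$ to $j$ gives $-e_j$. In particular $R_\ell$ is positive definite, and Theorem~\ref{thm:DW} applies. This proves the first claim. The second follows from Proposition~\ref{prop:periodic}.
\end{proof}

For $k=3$ the cone is a wedge, and we obtain a closed formula.

\begin{corollary}\label{cor:three}
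For three bins,
\[
\alpha(\ell)=1+\frac{\pi}{\arccos(-\rho)},\qquad\text{where}\quad
\rho^2=\frac{o_1}{o_2}=\frac{\ell_1\ell_3}{(\ell_1+\ell_2)(\ell_2+\ell_3)}.
\]
In particular $a_n(1,1,1)\sim C\,27^nn^{-5/2}$.
\end{corollary}

Some values are listed in Table~\ref{tab:values}.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\ell$ & $(1,1,1)$ & $(1,2,1)$ & $(1,1,2)$ & $(2,1,2)$ & $(2,1,3)$ & $(6,1,7)$\\
\hline
$\rho^2$ & $1/4$ & $1/9$ & $1/3$ & $4/9$ & $1/2$ & $3/4$\\
\hline
$\alpha(\ell)$ & $5/2$ & $\approx2.644$ & $\approx2.437$ & $\approx2.366$ & $7/3$ & $11/5$\\
\hline
\end{tabular}
\medskip
\caption{Exponents for three bins.}\label{tab:values}
\end{table}

\subsection{The size of the exponent}

For $k\geq4$ we have no closed formula for $p(\ell)$, but its order of magnitude can be read off from $\ell$. Put $\tau_j=\frac12\log o_j$, with the natural logarithm. Let $N(\ell)$ be the number of distinct integers among $\lfloor\tau_1\rfloor,\dots,\lfloor\tau_d\rfloor$.

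\begin{theorem}\label{thm:size}
There is an absolute constant $C_0$ such that, for all $k\geq2$ and all $\ell$,
\[
\frac{N(\ell)}{20}\leq p(\ell)\leq C_0\,N(\ell).
\]
In particular, if all $\ell_j$ are equal, then $\alpha(\ell)=\frac{k-1}{2}+\Theta(\log k)$.
\end{theorem}
\begin{proof}
The entries of $R_\ell$ are $e^{-|\tau_i-\tau_j|}$. So $R_\ell$ is the covariance matrix of $(Z(\tau_j))_{j\in[d]}$, where $Z$ is the stationary Ornstein--Uhlenbeck process with covariance $e^{-|\tau-\tau'|}$. For $J\subseteq[d]$ let $R_J$ be the corresponding principal submatrix. Write $K=K(R_\ell)$ and $N=N(\ell)$.

\emph{Lower bound.} Let $f\in H^1_0(K,\gamma)$ satisfy $\int f^2d\gamma=1$. Gross's logarithmic Sobolev inequality~\cite{Gro75} and Jensen's inequality give
\[
2\int|\nabla f|^2d\gamma\geq\int f^2\log f^2\,d\gamma\geq\log\frac1{\gamma(K)}.
\]
By~\eqref{eq:rayleigh}, $p(\ell)\geq\frac12\log(1/\gamma(K))$.

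Choose one index $j$ for each value of $\lfloor\tau_j\rfloor$, and keep those values that have the more frequent parity. This gives a set $J$ of size $m\geq N/2$ on which the $\tau_j$ are more than $1$ apart. Put $\eta=e^{-1}$. Bounding row sums shows that the largest eigenvalue $\Lambda$ of $R_J$ is at most $(1+\eta)/(1-\eta)$. By the Markov property, $\det R_J$ is the product of the numbers $1-e^{-2(\tau_j-\tau_i)}$ over consecutive elements $i<j$ of $J$. So $\det R_J\geq(1-\eta^2)^m$.

The density of $(Z(\tau_j))_{j\in J}$ at $x$ is at most $(2\pi)^{-m/2}(\det R_J)^{-1/2}e^{-|x|^2/(2\Lambda)}$. Integrating over the positive orthant yields
\[
\gamma(K)\leq\PP\bigl(Z(\tau_j)>0\text{ for all }j\in J\bigr)
\leq\frac{\Lambda^{m/2}}{2^m(\det R_J)^{1/2}}\leq(2-2\eta)^{-m}.
\]
Since $\log(2-2\eta)>1/5$, we get $p(\ell)\geq N/20$.

\emph{Upper bound.} Partition $[d]$ into sets $J_1,\dots,J_N$ according to the value of $\lfloor\tau_j\rfloor$. Let $J$ be one of them. The function
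\[
f(x)=\max\{0,\min_{j\in J}\langle v_j,x\rangle\}
\]
is $1$-Lipschitz and vanishes outside $K(R_J)$. By stationarity,
\[
\int f^2d\gamma\geq c_0:=\E\Bigl[\max\bigl\{0,\min_{0\leq\tau\leq1}Z(\tau)\bigr\}^2\Bigr]>0.
\]
So~\eqref{eq:rayleigh} gives $p(R_J)\leq1/c_0$.

Let $W$ be a Brownian motion in $\R^d$ with covariance matrix $R_\ell$. Let $W'$ be one whose covariance matrix is block diagonal with blocks $R_{J_1},\dots,R_{J_N}$. The two processes have the same variances, and every covariance of $W$ is at least the corresponding one of $W'$. Slepian's inequality~\cite{Sle62} and continuity of the paths give
\[
\PP\bigl(W_j(t)>-1\text{ for all }j\in[d],\,t\leq T\bigr)
\geq\prod_{a=1}^N\PP\bigl(W'_j(t)>-\tfrac12\text{ for all }j\in J_a,\,t\leq T\bigr).
\]
Letting $T\to\infty$ and using~\eqref{eq:exit}, we obtain $p(\ell)\leq\sum_ap(R_{J_a})\leq N/c_0$.

Finally, if all $\ell_j$ are equal, then $\tau_j=\frac12\log\frac{j}{k-j}$. These numbers run from $-\frac12\log(k-1)$ to $\frac12\log(k-1)$ in steps of at most $\log2<1$. Hence $N=\log k+O(1)$.
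\end{proof}

A related use of Gaussian persistence at logarithmically many scales appears in the work of Christo and Michelen~\cite{CM26} on comparable pairs in the Bruhat order.

\section{On the existence of exact solutions}\label{sec:nature}

We consider the two series
\[
A_\ell(z)=\sum_{n\geq0}a_nz^n
\qquad\text{and}\qquad
Q_\ell(x_1,\dots,x_k)=\sum_{u\text{ admissible}}x^{\operatorname{content}(u)}.
\]
By Remark~\ref{rem:segments}, $Q_\ell$ counts initial segments of configurations by the number of balls in each bin. We have $a_n=[x^{n\ell}]Q_\ell$. For $k=2$ both series are algebraic~\cite{MN05,BF02}.

Since $p(\ell)\geq1$, we have $\alpha(\ell)\geq2$ whenever $k\geq3$. Together with Theorem~\ref{thm:asymptotics} and (F3), this gives a first obstruction, valid for all parameters.

\begin{corollary}\label{cor:grammar}
If $k\geq3$, then $A_\ell$ is not the generating function of an unambiguous context-free language.
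\end{corollary}

The next lemma is a variant of~\cite[Theorem 3]{BRS14} that only requires the order of growth.

\begin{lemma}\label{lem:rational}
Let $b_n\in\N$ satisfy $b_n\asymp\nu^nn^{-\beta}$, where $\nu>0$ and $\beta\in\R$. If $F(z)=\sum b_nz^n$ is D-finite, then $\beta\in\Q$.
\end{lemma}
\begin{proof}
Choose $m\in\N$ with $m>\beta$. As $z$ increases to $1/\nu$,
\[
F^{(m)}(z)\asymp\sum_{n\geq1}n^{m-\beta}(\nu z)^n\asymp(1-\nu z)^{\beta-m-1}.
\]
By (F1), to the left of $1/\nu$ the function $F$ is a finite sum of terms
\[
(1-\nu z)^e\log^s(1-\nu z)\,H(z),
\]
where $e\in\Q$, $s\in\N$, and $H$ is holomorphic at $1/\nu$. The same is then true of $F^{(m)}$. A nonzero function of this form is asymptotic to a nonzero multiple of $(1-\nu z)^e\log^s(1-\nu z)$ for some $e\in\Q$ and $s\in\N$. Comparing the two estimates gives $\beta-m-1=e$.
\end{proof}

\begin{definition}
A triple $\ell\in\Z_{>0}^3$ is \emph{exceptional} if $o_2/o_1\in\{\frac43,2,4\}$. Equivalently,
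\[
\frac{\ell_2(\ell_1+\ell_2+\ell_3)}{\ell_1\ell_3}\in\Bigl\{\frac13,\,1,\,3\Bigr\}.
\]
\end{definition}

Once $\ell_1$ and $\ell_2$ are fixed, each of the three equations has at most one solution $\ell_3$. So at most $3N^2$ of the $N^3$ triples in $[N]^3$ are exceptional.

\begin{theorem}\label{thm:three}
Let $k=3$. Then $\alpha(\ell)$ is rational if and only if $\ell$ is exceptional. If $\ell$ is not exceptional, then $A_\ell$ is not D-finite, and neither is $\sum_n|I_n(w)|z^n$ for any word $w$ of content $\ell$.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:three}, $\alpha(\ell)$ is rational if and only if $\theta=\arccos(-\rho)$ is a rational multiple of $\pi$. The number $\cos2\theta=2\rho^2-1$ is rational and lies strictly between $-1$ and $1$. By Niven's theorem~\cite{Niv56}, $\theta/\pi$ is rational exactly when $\cos2\theta\in\{0,\pm\frac12\}$. This means $\rho^2=o_1/o_2\in\{\frac14,\frac12,\frac34\}$. The remaining claims follow from Theorem~\ref{thm:asymptotics} and Lemma~\ref{lem:rational}.
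\end{proof}

To treat more bins, we find three-bin problems inside $Q_\ell$. The idea is to prescribe a content for which only two of the $d$ families of inequalities are tight.

\begin{lemma}\label{lem:merge}
Let $k\geq3$ and $0=j_0<j_1<j_2<j_3=k$. Put $\ell'=(r_{j_1},\,r_{j_2}-r_{j_1},\,L-r_{j_2})$. Then there are $m\in\Z_{>0}^k$ and $\nu>0$ such that
\[
[x^{nm}]Q_\ell\asymp\nu^n\,n^{-\alpha(\ell')-(k-3)/2}.
\]
\end{lemma}
\begin{proof}
Let $P_j=2r_j$ for $j\in\{j_0,j_1,j_2,j_3\}$, and $P_j=2r_j-1$ for the other $j\in[k]$. Put $m_j=P_j-P_{j-1}$. Then $m_j\geq1$, and the $m_j$ sum to $2L$. Let $b_n=[x^{nm}]Q_\ell$.

Split the alphabet into the three classes $(j_0,j_1]$, $(j_1,j_2]$, $(j_2,j_3]$. Replacing each letter by its class maps words of content $nm$ to words of content $2n\ell'$. Call the preimages of a word its \emph{refinements}. Every word of content $2n\ell'$ has the same number $F_n$ of refinements. This number is a product of three multinomial coefficients with $k$ parts in total. By Stirling's formula, $F_n\asymp\nu_0^nn^{-(k-3)/2}$ for some $\nu_0>0$. By Theorem~\ref{thm:asymptotics}, it suffices to find a constant $c$ with
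\begin{equation}\label{eq:sandwich}
b_n\leq a_{2n}(\ell')F_n\leq2b_{n+c}\qquad\text{for all }n\geq1.
\end{equation}
The first inequality holds because a word that is admissible for $\ell$ is mapped to one that is admissible for $\ell'$.

For the second, fix a $2n$-configuration for $\ell'$, and let $v$ be a uniformly random refinement of it. For $j\in\{j_0,j_1,j_2,j_3\}$ the number $h_v(tL,j)$ is not random, and it is at most $tr_j=tP_j/2$. Now let $e<j<f$, where $e$ and $f$ are consecutive elements of $\{j_0,j_1,j_2,j_3\}$. The difference $h_v(tL,j)-h_v(tL,e)$ is hypergeometric. It has $h_v(tL,f)-h_v(tL,e)\leq tL$ draws, and success proportion $\varphi=(P_j-P_e)/(P_f-P_e)$. Hence
\[
\E\,h_v(tL,j)=(1-\varphi)h_v(tL,e)+\varphi h_v(tL,f)\leq\frac{tP_j}{2}=tr_j-\frac t2.
\]
For $M\geq0$ and $t\geq1$, Hoeffding's inequality for sampling without replacement~\cite{Hoe63} gives
\[
\PP\bigl(h_v(tL,j)>tr_j+M\bigr)\leq\exp\Bigl(-\frac{2(M+t/2)^2}{tL}\Bigr)\leq e^{-2M/L}e^{-t/(2L)}.
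\]
The sum of these bounds over all $t\geq1$ and all $j$ is at most $2kLe^{-2M/L}$. Fix an integer $M$ for which this is at most $1/2$.

It follows that at least $\frac12a_{2n}(\ell')F_n$ words $v$ of content $nm$ satisfy $h_v(tL,j)\leq tr_j+M$ for all $t$ and $j$. Such a word satisfies $h_v(i,j)\leq s_ji+L+M$ for all $i$ and all $j\in[d]$. Apply Lemma~\ref{lem:padding} with $g=2$ and with $L+M$ in place of $M$. Each term of the maximum in that lemma is at most $s_ji$, so the padded words are admissible. They are distinct and have content $(n+c)m$, where $c=L(2L+M)$. This proves~\eqref{eq:sandwich}.
\end{proof}

\begin{theorem}\label{thm:complete}
Let $k\geq3$, and suppose that $Q_\ell$ is D-finite. Then either $k=3$ and $\ell$ is exceptional, or $k=4$ and $o_3=2o_2=4o_1$. In particular, $Q_\ell$ is not D-finite if $k\geq5$, or if $k=4$ and all $\ell_j$ are equal.
\end{theorem}
\begin{proof}
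Let $1\leq j_1<j_2\leq d$, and take $\ell'$ and $m$ from Lemma~\ref{lem:merge}. By (F2) and Lemma~\ref{lem:rational}, $\alpha(\ell')$ is rational. By Theorem~\ref{thm:three}, $\ell'$ is exceptional. The numbers $o_1,o_2$ of the triple $\ell'$ are the numbers $o_{j_1},o_{j_2}$ of $\ell$. Therefore
\[
o_{j_2}/o_{j_1}\in S=\{\tfrac43,2,4\}\qquad\text{for all }j_1<j_2.
\]
For $k=3$ this is the claim. The only product of two elements of $S$ that lies in $S$ is $2\cdot2$. So if $k\geq4$, then $o_{j+1}=2o_j$ for all $j<d$. If $k\geq5$, this gives $o_4/o_1=8\notin S$, a contradiction. Finally, four equal parts give $o_2/o_1=3\notin S$.
\end{proof}

\section{Further remarks}\label{sec:further}

\subsection{The exceptional parameters}

Our arguments stop at the exceptional triples, where $\alpha(\ell)\in\{\frac52,\frac73,\frac{11}5\}$. In Theorem~\ref{thm:complete} they also stop at quadruples such as $(2,1,1,2)$. In these cases the normals $v_j$ are proportional to roots of a finite root system, of type $A_2$, $B_2$, $G_2$ or $B_3$. The exponent $5/2$ is also that of Kreweras walks, whose generating function is algebraic. So the exponent alone cannot settle the following.

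\begin{question}
Is $A_{(1,1,1)}(z)$ D-finite?
\end{question}

\subsection{Four or more bins}

By Theorem~\ref{thm:asymptotics} and Lemma~\ref{lem:rational}, $A_\ell$ is not D-finite whenever $p(\ell)$ is irrational. For $k=4$ this is a question about the first eigenvalue of a spherical triangle with three obtuse angles $\arccos(-\sqrt{o_i/o_j})$. Questions of this kind are open even for very symmetric triangles; see~\cite{BPRT20}.

\begin{question}
Is $p(\ell)$ irrational for all $\ell$ with $k\geq4$?
\end{question}

\subsection{Equal bins}

Theorem~\ref{thm:size} determines $p(1,\dots,1)$ only up to a constant factor.

\begin{question}
Does $p(1,\dots,1)/\log k$ converge as the number $k$ of bins grows, and if so, to what limit?
\end{question}

\end{document}
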